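\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\hh}{\mathbbm{h}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Iad}{\mathcal{I}_{\mathrm{ad}}}
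\newcommand{\Cb}{\overline{C}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\n}{\boldsymbol{n}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of Lipschitz stability for the reconstruction\\[1mm]
of early states of prostate cancer growth}}

\vskip0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A prostate tumour is often imaged only once before it is treated, so that its
history has to be inferred from a model. Beretta, Cavaterra, Fornoni, Lorenzo and
Rocca studied this backward problem for a phase-field system. They proved that
initial data in a ball of a finite-dimensional space depend Lipschitz continuously
on the final state. We give an elementary proof of their theorem: we complete one
square in the ordinary differential equation of each Fourier coefficient, and we
sum. The argument works with weak solutions and needs no linearisation,
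logarithmic convexity, Dirichlet quotient or previous uniqueness result. The
restriction to a ball is removed, and the stability constant is explicit, with a
logarithm that grows at most quadratically in the final time. The same inequality
gives backward uniqueness and logarithmic stability.

\vskip3mm
\noindent\textbf{Key words:} backward parabolic problem; Lipschitz stability;
weighted energy; phase field; prostate cancer.

\vskip3mm
\noindent\textbf{AMS (MOS) Subject Classification:} 35R30, 35K51, 35K58, 35Q92, 92C50.
\end{abstract}

\section{Introduction}

When a treatment for prostate cancer is chosen, the diagnostic scan may be the only
available picture of the tumour. To estimate where the tumour started and how fast
it has grown, one can run a growth model backwards from that picture; see
\cite{BCFLR,BCFLR2} for the clinical background. Since diffusion erases fine
details, such a reconstruction needs the support of a stability estimate.

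We work with the phase-field model of Colli et al.\ \cite{CGLMRR}, in the absence
of therapy. Its unknowns are the tumour phase $\phi$, a nutrient $\sigma$ and the
tissue concentration $p$ of prostate-specific antigen. They solve
\begin{alignat}{2}
 &\partial_t\phi-\lambda\Delta\phi=m(\sigma)\hh'(\phi)-F'(\phi)
   &&\text{in }Q_T,\label{eq:phi}\\
 &\partial_t\sigma-\eta\Delta\sigma
   =(1-\phi)(S_h-\gamma_h\sigma)+\phi\,(S_c-\gamma_c\sigma)\qquad
   &&\text{in }Q_T,\label{eq:sigma}\\
 &\partial_tp-D\Delta p=\alpha_h(1-\phi)+\alpha_c\phi-\gamma_pp
   &&\text{in }Q_T,\label{eq:p}\\
 &\phi=0,\quad\partial_{\n}\sigma=\partial_{\n}p=0
   &&\text{on }\Sigma_T,\label{eq:bc}\\
 &(\phi,\sigma,p)(0)=(\phi_0,\sigma_0,p_0)
   &&\text{in }\Omega,\label{eq:ic}
\end{alignat}
where $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$. Here $F$ is
a double-well potential, $\hh$ interpolates between the phases, and $m(\sigma)$ is
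the net proliferation rate. The subscripts $h$ and $c$ mark the rates in healthy
and cancerous tissue.

The inverse problem is to recover the initial state from the state at time $T$. The
main result of Beretta, Cavaterra, Fornoni, Lorenzo and Rocca
\cite[Theorem 3.10]{BCFLR} is that this recovery is Lipschitz stable in $L^2$, for
admissible data in a ball of a finite-dimensional subspace $\Lambda$ of
$H^1_0\times H^1\times H^1$. Their proof derives H\"older stability from
logarithmic convexity \cite{AN}, deduces logarithmic stability at $t=0$, and repeats
both steps for the linearised system. It also shows that the forward map has a
Lipschitz Fr\'echet derivative, and it ends with the quantitative inverse mapping
theorem of Bacchelli and Vessella \cite{BV}. The same scheme has recently been
followed for a Cahn--Hilliard model in \cite{ABCFY}, with a Carleman estimate in
place of logarithmic convexity.

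A shorter route is offered by the classical lower bounds for parabolic inequalities
\cite{Ogawa,AN,BT,Ghidaglia}. These follow the Dirichlet quotient
$\norm{\nabla\psi}^2/\norm{\psi}^2$ of the difference $\psi$ of two solutions. The
closest result that we know is due to Nickl and Titi \cite[Theorem 1]{NT}. Building
on \cite{BT}, they prove Lipschitz stability for the two-dimensional Navier--Stokes
equations when $\psi(0)$ obeys an inverse Poincar\'e inequality, and they note that
the method should extend to reaction-diffusion equations. We take from them the idea
that finite dimensionality need only enter through such an inequality. For the
present model the quotient method would give a constant of the same order as ours.
It uses strong solutions in order to differentiate the quotient, one differential
inequality for the quotient, a second one for $\log\norm{\psi}$, and a continuation
argument to show that the denominator never vanishes.

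Our proof replaces these four steps with the single identity \eqref{eq:square} for
a scalar function of time. The identity is quadratic in the unknown, so it can be
summed over the eigenfunctions of the diffusion operator. The sum is an inequality
between $\psi(0)$ and $\psi(T)$ with a free parameter (Proposition \ref{prop:key}),
and one choice of the parameter gives Lipschitz stability (Theorem \ref{thm:lip}).
The computation belongs to the weighted energy method of Lees and Protter \cite{LP}
and Cohen and Lees \cite{CL}. It is a scalar form of the first step in Carleman
estimates with a weight depending only on time; see \cite[Section 9]{Yamamoto} and
\cite{CY,ABCFY}. In that approach the terms at $t=0$ are usually treated as errors
and controlled by a priori bounds. Here we tune the weight so that the reaction is
exactly absorbed, and the term at $t=0$, kept with its sign, is the quantity being
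estimated. The resulting monotone indefinite quadratic form is also reminiscent of
the cone conditions used for inertial manifolds \cite{MPS}.

Section \ref{sec:forward} collects the facts that we need on the forward problem.
Section \ref{sec:inverse} contains the stability estimates and compares our constant
with that of \cite{BCFLR}. Section \ref{sec:conclusions} closes with some comments.
No result of \cite{BCFLR} is used in the proofs.

\section{Well-posedness and structure of the forward problem}
\label{sec:forward}

Throughout, $T>0$ and $\Omega$ is a bounded domain of class $\mathcal C^2$ in $\R^2$
or $\R^3$, with outer normal $\n$. We set
\[
 \HH=L^2(\Omega)^3,\qquad
 \VV=H^1_0(\Omega)\times H^1(\Omega)\times H^1(\Omega),
\]
with their usual Hilbert norms, and we write $(\cdot,\cdot)$ for the scalar product
of $\HH$. The hypotheses on the model are those of \cite{BCFLR}:
\begin{enumerate}[font=\bfseries,label=A\arabic*.,ref=\textbf{A\arabic*}]
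\item\label{A1} The constants
 $\lambda,\eta,D,\gamma_h,\gamma_c,\gamma_p,S_h,S_c,\alpha_h,\alpha_c$ are positive.
\item\label{A2} $F(r)=Mr^2(1-r)^2$ and $\hh(r)=Mr^2(3-2r)$ for some $M>0$.
\item\label{A3} $m(r)=m_1+m_2\arctan\bigl((r-\sigma_l)/\sigma_r\bigr)$ for some
 $m_1,m_2\in\R$ and $\sigma_l,\sigma_r>0$.
\end{enumerate}
Let $u=(\phi,\sigma,p)$, and let $G(u)\in\R^3$ be the vector of the right-hand sides
of \eqref{eq:phi}--\eqref{eq:p}. For $v,w\in\VV$ put
\[
 a(v,w)=\int_\Omega\bigl(\lambda\nabla v_1\cdot\nabla w_1
 +\eta\nabla v_2\cdot\nabla w_2+D\nabla v_3\cdot\nabla w_3\bigr)\,\de x .
\]
Then $0\le a(v,v)\le d\norm{v}_\VV^2$, where $d=\max\{\lambda,\eta,D\}$. The
Dirichlet eigenfunctions of the Laplacian in the first component and the Neumann
eigenfunctions in the other two form an orthonormal basis $(e_j)$ of $\HH$. For
suitable $\nu_j\ge0$ and every $v\in\VV$, it satisfies
\begin{equation}\label{eq:basis}
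 a(v,e_j)=\nu_j(v,e_j),\qquad a(v,v)=\sum_j\nu_j(v,e_j)^2 .
\end{equation}

The solutions are provided by the following part of \cite[Theorem 3.2]{CGLMRR}, with
the therapy terms set to zero.

\begin{theorem}[Colli et al.]\label{thm:forward}
Under \ref{A1}--\ref{A3}, let $u_0=(\phi_0,\sigma_0,p_0)\in L^\infty(\Omega)^3$
satisfy $0\le\phi_0\le1$ and $\sigma_0,p_0\ge0$. There is a unique function
\[
 u=(\phi,\sigma,p)\in H^1(0,T;\VV^*)\cap\mathcal C^0([0,T];\HH)
 \cap L^2(0,T;\VV)\cap L^\infty(Q_T)^3
\]
such that $u(0)=u_0$ and
\begin{equation}\label{eq:weak}
 \langle\partial_tu,v\rangle+a(u,v)=(G(u),v)
 \qquad\text{a.e.\ in }(0,T),\text{ for all }v\in\VV .
\end{equation}
It satisfies $0\le\phi\le1$ and $\sigma,p\ge0$ a.e.\ in $Q_T$.
\end{theorem}

As in \cite{BCFLR}, we fix $\sigma_{\max},p_{\max}\in L^\infty(\Omega)$ and define
the admissible set and the forward map by
\begin{gather*}
 \Iad=\{(\phi_0,\sigma_0,p_0)\in\VV:\ 0\le\phi_0\le1,\
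 0\le\sigma_0\le\sigma_{\max},\ 0\le p_0\le p_{\max}\},\\
 \Rcal:\Iad\to\HH,\qquad\Rcal(u_0)=u(T).
\end{gather*}
We also set
\[
 \sigma^*=\max\Bigl\{\norm{\sigma_{\max}}_{L^\infty(\Omega)},
 \frac{S_h}{\gamma_h},\frac{S_c}{\gamma_c}\Bigr\},\qquad
 B=[0,1]\times[0,\sigma^*]\times\R,\qquad
 \kappa=\sup_B\,\abs{G'},
\]
where $\abs{G'}$ is the Euclidean operator norm of the Jacobian matrix. This matrix
is continuous and independent of $p$, so $\kappa$ is finite. Note that $\kappa$ does
not depend on $T$.

\begin{lemma}\label{lem:kappa}
Solutions with data in $\Iad$ take values in $B$. Any two of them satisfy
\begin{equation}\label{eq:kappa}
 \norm{G(u_1)-G(u_2)}_\HH\le\kappa\norm{u_1-u_2}_\HH
 \qquad\text{a.e.\ in }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:sigma} is non-positive where $\sigma\ge\sigma^*$.
Testing with $(\sigma-\sigma^*)^+$, which vanishes at $t=0$, gives
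$\sigma\le\sigma^*$. Hence the solutions lie in the convex set $B$, on which $G$ is
$\kappa$-Lipschitz.
\end{proof}

\section{Stability of the inverse problem}
\label{sec:inverse}

In this section \ref{A1}--\ref{A3} are in force. We let $u_1,u_2$ be the solutions
with data $u_0^1,u_0^2\in\Iad$, and we write $\psi=u_1-u_2$. All our stability
results come from the next inequality.

\begin{proposition}\label{prop:key}
For every $s\ge0$,
\begin{equation}\label{eq:key}
 s\norm{\psi(0)}_\HH^2-a(\psi(0),\psi(0))
 \le\Bigl(s+\frac{\kappa^2T}{2}\Bigr)e^{2sT+\kappa^2T^2/2}\,\norm{\psi(T)}_\HH^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $y_j=(\psi,e_j)\in H^1(0,T)$ and $f_j=(G(u_1)-G(u_2),e_j)$. By \eqref{eq:weak},
\eqref{eq:basis} and \eqref{eq:kappa}, a.e.\ in $(0,T)$ we have
\begin{equation}\label{eq:modes}
 y_j'+\nu_jy_j=f_j,\qquad\sum_jf_j^2\le\kappa^2\sum_jy_j^2 .
\end{equation}
Put $\theta(t)=st+\kappa^2t^2/4$ and $b_j=\theta'-\nu_j$. Then $b_j'=\kappa^2/2$ and
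$(e^\theta y_j)'=e^\theta(b_jy_j+f_j)$, so that
\begin{equation}\label{eq:square}
 \bigl(e^{2\theta}b_jy_j^2\bigr)'
 =\tfrac12e^{2\theta}\bigl[(2b_jy_j+f_j)^2+\kappa^2y_j^2-f_j^2\bigr].
\end{equation}
We drop the first square, integrate over $(0,T)$ and use $b_j(T)\le\theta'(T)$:
\[
 (s-\nu_j)\,y_j(0)^2\le\theta'(T)e^{2\theta(T)}y_j(T)^2
 +\frac12\int_0^Te^{2\theta}\bigl(f_j^2-\kappa^2y_j^2\bigr)\,\de t .
\]
Now we sum over $j$. Each series converges absolutely, by Parseval's identity and
\eqref{eq:basis}. The sum of the integrals is non-positive by \eqref{eq:modes}, and
what remains is \eqref{eq:key}.
\end{proof}

We first record two by-products, which correspond to
\cite[Corollary 3.4 and Theorem 3.5]{BCFLR}. Neither is needed for the Lipschitz
estimate.

\begin{corollary}
The map $\Rcal$ is injective on $\Iad$.
\end{corollary}

\begin{proof}
If $\psi(T)=0$, divide \eqref{eq:key} by $s$ and let $s\to\infty$.
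\end{proof}

\begin{theorem}\label{thm:log}
Suppose that $\norm{u_0^i}_\VV\le\Cb$ for $i=1,2$. Let $M_0>0$ be such that
$\eps=\norm{\psi(T)}_\HH/M_0$ lies in $(0,1)$. Then
\[
 \norm{u_0^1-u_0^2}_\HH^2\le
 \frac{8d\,\Cb^2T+(1+\kappa^2T^2)\,e^{\kappa^2T^2/2}M_0^2}{\abs{\log\eps}} .
\]
\end{theorem}

\begin{proof}
We take $s=\abs{\log\eps}/(2T)$ in \eqref{eq:key} and multiply by $2T$. Since
$e^{2sT}=1/\eps$ and $a(\psi(0),\psi(0))\le4d\,\Cb^2$, this gives
\[
 \abs{\log\eps}\,\norm{\psi(0)}_\HH^2\le8d\,\Cb^2T
 +\eps\bigl(\abs{\log\eps}+\kappa^2T^2\bigr)e^{\kappa^2T^2/2}M_0^2 .
\]
Both $\eps$ and $\eps\abs{\log\eps}$ are at most $1$, and the claim follows.
\end{proof}

The corresponding bound in \cite{BCFLR} has the weaker denominator
$\abs{\log\eps}^{1/2}$. The rate obtained here is the one found in \cite{NT} for the
Navier--Stokes equations. We now turn to the main theorem.

\begin{theorem}\label{thm:lip}
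Let $\Lambda\ne\{0\}$ be a finite-dimensional subspace of $\VV$, and set
\[
 C_\Lambda=\max_{h\in\Lambda\setminus\{0\}}\frac{\norm{h}_\VV}{\norm{h}_\HH},\qquad
 \nu_\Lambda=\max_{h\in\Lambda\setminus\{0\}}\frac{a(h,h)}{\norm{h}_\HH^2}
 \le d\,C_\Lambda^2 .
\]
Then, for all $u_0^1,u_0^2\in\Lambda\cap\Iad$,
\begin{equation}\label{eq:lip}
 \norm{u_0^1-u_0^2}_\HH\le C_*\norm{\Rcal(u_0^1)-\Rcal(u_0^2)}_\HH ,
\end{equation}
where
\begin{equation}\label{eq:const}
 C_*=\sqrt{e\,(1+2\nu_\Lambda T+\kappa^2T^2)}\;e^{\nu_\Lambda T+\kappa^2T^2/4}
 \le2\,e^{2dC_\Lambda^2T+\kappa^2T^2}.
\end{equation}
\end{theorem}

\begin{proof}
We choose $s=\nu_\Lambda+1/(2T)$ in \eqref{eq:key}. Since $\psi(0)\in\Lambda$, the
left-hand side is at least $\norm{\psi(0)}_\HH^2/(2T)$. Multiplying by $2T$ and
taking square roots, we obtain \eqref{eq:lip}. The inequality in \eqref{eq:const}
follows from $1+x\le e^x$ and $\sqrt e<2$.
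\end{proof}

In particular, \eqref{eq:lip} holds on $K\cap\Iad$ for every ball
$K=\{h\in\Lambda:\norm{h}_\VV\le\Cb\}$, which is the stability estimate of
\cite[Theorem 3.10]{BCFLR}. Our constant is independent of $\Cb$, and $\log C_*$
grows at most quadratically in $T$, whereas the constant given there is doubly
exponential in $T$. The proof is complete at this point. The remarks below discuss
the size of the constant and the regularity of the data.

\begin{remark}[Sharpness]\label{rem:sharp}
The factor $e^{\nu_\Lambda T}$ cannot be lowered in general. Suppose that $p_{\max}$
is a positive constant. Let $w$ be a Neumann eigenfunction with $-\Delta w=\mu w$ and
$\mu>0$; it is bounded, since $H^2(\Omega)\subset L^\infty(\Omega)$. The space
$\Lambda$ spanned by $(0,0,1)$ and $(0,0,w)$ has $\nu_\Lambda=D\mu$. The data
$(0,0,p_{\max}/2)$ and $(0,0,p_{\max}/2+\tau w)$ are admissible for small $\tau>0$.
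Since $p$ does not enter \eqref{eq:phi} or \eqref{eq:sigma}, the corresponding
solutions satisfy $\psi(t)=e^{-(D\mu+\gamma_p)t}\psi(0)$. Thus every constant for
which \eqref{eq:lip} holds is larger than $e^{\nu_\Lambda T}$.
\end{remark}

\begin{remark}[The constant of \cite{BCFLR}]\label{rem:compare}
Let us check that the quantitative part of \cite[Theorem 3.10]{BCFLR} is also
recovered. The constant $C_s$ stated there is a maximum of two terms, one of which is
\[
 \frac{2}{m_0}=\frac{2C_\Lambda}{L}\,e^{Q_2^2},\qquad\text{where}\quad
 Q_2\ge2L_1L\sqrt{C_1/\beta},\quad
 \frac1\beta=\frac{e^{\gamma T}-1}{\gamma}\ge T,\quad\gamma>0 .
\]
Here $L$ and $L_1$ bound, in $\mathcal C^0([0,T];\HH)$ and $H^1(0,T;\HH)$
respectively, the solutions $Y$ of the linearised system with
$\norm{Y(0)}_\VV\le\Qb$. These bounds are applied to all the elements of $\Lambda$
with unit norm in $\HH$, so $\Qb\ge C_\Lambda\ge1$. The number $C_1$ is the constant
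of a H\"older estimate. It depends on the parameters and on $T$, it is only asserted
to exist, and any larger value serves equally well. We take it large enough that
\[
 2DC_1T\ge2dT+\kappa^2T^2+\kappa T+1,
\]
a condition which involves neither $\Lambda$ nor $K$.

The linearised system has right-hand side $G'(u)Y$, so testing with $Y$ gives
$L\le\Qb e^{\kappa T}$. For every Neumann eigenpair $(\mu,w)$ with
$\norm{w}_{H^1(\Omega)}=\Qb$, it has the solution
$Y=(0,0,e^{-(D\mu+\gamma_p)t}w)$. The case $\mu=0$ gives $L\ge\Qb$. Moreover,
\[
 L_1^2\ge\int_0^T\norm{\partial_tY}_\HH^2\,\de t
 =\frac{\Qb^2(D\mu+\gamma_p)}{2(1+\mu)}\bigl(1-e^{-2(D\mu+\gamma_p)T}\bigr)
 \longrightarrow\frac{D\Qb^2}{2}\qquad\text{as }\mu\to\infty .
\]
It follows that
\[
 Q_2^2\ge2DC_1T\,\Qb^4\ge2dC_\Lambda^2T+\kappa^2T^2+\kappa T+\Qb .
\]
Since $L\le e^{\kappa T+\Qb}$, we conclude that
$C_s\ge2/m_0\ge2e^{2dC_\Lambda^2T+\kappa^2T^2}\ge C_*$.
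\end{remark}

\begin{remark}[Discontinuous data]\label{rem:rough}
A small change in the proof gives Lipschitz stability on every finite-dimensional
subspace $\Lambda$ of $\HH$, for data obeying only the pointwise bounds in $\Iad$.
This covers functions that are constant on the voxels of an image, for which the
Dirichlet quotient is infinite in general.

Lemma \ref{lem:kappa} and \eqref{eq:modes} do not use $u_0^i\in\VV$. We now take
$\theta(t)=st+\kappa^2t^2/2$ and $b_j=\theta'-\nu_j$, and we truncate by setting
$c_j=\max\{b_j,-\kappa\}$. Then $c_jb_j\ge c_j^2$ and $c_j'+c_j^2\ge\kappa^2$ a.e.,
whence
\[
 \bigl(e^{2\theta}c_jy_j^2\bigr)'
 \ge e^{2\theta}\bigl[(c_jy_j+f_j)^2+\kappa^2y_j^2-f_j^2\bigr].
\]
Integrating and summing as before, we find
\[
 s\norm{\psi(0)}_\HH^2-a_s(\psi(0))
 \le(s+\kappa^2T)\,e^{2sT+\kappa^2T^2}\norm{\psi(T)}_\HH^2,
\]
where $a_s(h)=\sum_j\min\{\nu_j,s+\kappa\}(h,e_j)^2$. By dominated convergence,
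$a_s(h)/s\to0$ as $s\to\infty$ for each $h\in\HH$. So the trace on $\Lambda$ of the
non-negative quadratic form $a_s/s$ tends to zero, and we can fix $s>0$ such that
$a_s(h)\le s\norm{h}_\HH^2/2$ on $\Lambda$. This gives \eqref{eq:lip} with the
constant $(2+2\kappa^2T/s)^{1/2}e^{sT+\kappa^2T^2/2}$.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

Uniqueness, logarithmic stability and Lipschitz stability for the reconstruction of
early tumour states all follow from \eqref{eq:key}, through different choices of
$s$. The argument uses two features of the model: the diffusion is symmetric and
independent of time, and the reaction is Lipschitz on the range of the solutions. It
therefore applies to other reaction-diffusion systems with these features, and it
supplies an explicit stability constant for the Landweber scheme studied in
\cite{BCFLR2}. The problem remains severely ill-posed, as Remark \ref{rem:sharp}
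shows. We have not determined whether the term $\kappa^2T^2$ in the exponent is
necessary for this particular system. As in \cite{BCFLR}, all three variables are
assumed to be measured at the final time.

\end{document}
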